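# Collapse of the critical phase and a second ordered phase in the Brownian $p$-state clock model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of clock spins carried by diffusing particles in two dimensions show the three phases of the equilibrium model, with an apparently nonuniversal exponent at the lower Berezinskii-Kosterlitz-Thouless (BKT) transition. We solve this model asymptotically at high particle density $\rho$. Broken detailed balance adds to the Landau potential an anisotropic term linear in the magnetization, which we obtain in closed form. Order then sets in with a jump of size $\rho^{-1/3}$, which density fluctuations can round only within a window exponentially narrow in $\rho^{1/3}$. Outside this window the critical phase disappears at high density for every finite $p$. For large $p$ it ends at $\rho_*\propto p^6$. For $p=8$ and infinitely many other values, we find a new ordered phase whose magnetization points midway between the clock directions. Where the lower BKT transition survives, its exponent is generically $\tilde\beta=2/p^2$. The apparent exponent is smaller by a finite-size term that grows with the density.

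## I. Introduction

Ordering in two dimensions is sensitive to the motion of the particles that order. Self-propulsion, for example, permits long-range order with a continuous symmetry [1]. Brownian spin models isolate a weaker effect: the spins ride on random walkers whose motion ignores them. This one-way coupling already breaks detailed balance. In simulations it removes the discontinuous transition of the Potts model [2], and in field theory it changes the Ising universality class [3].

For $p>4$, the equilibrium clock model has a disordered phase, a quasi-long-range-ordered (QLRO) phase and an ordered phase [4]. In the QLRO phase the magnetization decays with the system size as $L^{-\tilde\beta}$, with $\tilde\beta=\eta/2$ and $4/p^2\le\eta\le1/4$. Both ends of this interval are BKT transitions [4,5].

Woo and Noh [6] introduced the Brownian clock model and simulated it at densities of order one. They found the same three phases, and $\tilde\beta=1/8$ at the upper transition. At the lower transition they measured an exponent below $2/p^2$, with a deficit that grows with the density. They conjectured that this transition is nonuniversal, perhaps with an effective number of states $p_{\rm eff}>p$, and left its theory open. We know of no later analytic treatment.

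Here we derive the phase diagram from the microscopic rules, with $1/\rho$ as the small parameter. There are four results.

1. The ordering transition becomes a jump. We obtain its position and size, and the scale at which density fluctuations act on it.
2. The broken detailed balance generates a $p$-fold anisotropy that can oppose the equilibrium one. This produces a fourth phase.
3. The QLRO phase ends at a finite density. For large $p$ we obtain its boundary and end point.
4. The lower BKT exponent is universal, and finite size produces a deviation with the reported sign and trend.

Some of the ingredients have precedents. Metropolis dynamics with stirring or changing neighbors can make the Ising transition discontinuous [7–9], and fluctuations can do the same in flocking models [10]. We use the penalty identity of Ceperley and Dewing [11]. We also use the principle that nonequilibrium terms can be irrelevant at an equilibrium fixed point [12,13].

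Our methods are asymptotic expansion and the perturbative renormalization group (RG). The results are derivations in the usual sense of statistical physics, not mathematical theorems, and we report no simulations. Section II defines the model, Sec. III contains the derivations, and Sec. IV discusses their limits.

## II. Brownian $p$-state clock model

We use the rules of Ref. [6]. Each of $\rho L^2$ particles carries a spin $\mathbf u=(\cos\theta,\sin\theta)$, where $\theta$ is a multiple of $2\pi/p$ and $p\ge5$. In each time step, every particle first jumps a distance $l_0>0$ in a random direction. Reference [6] has $l_0=1/2$.

All spins then attempt, in parallel, a rotation by $\Delta=2\pi n/p$. The integer $n$ is uniform on $|n|\le n_p=\max(1,\lfloor p/8\rfloor)$. A move that changes $\mathbf u_i$ by $\mathbf d$ is accepted with probability $w(\mathbf h_i\cdot\mathbf d)$, where

$$
w(x)=\min(1,e^x),\qquad \mathbf h_i=K\sum_{j\ne i,\ |\mathbf r_j-\mathbf r_i|<1}\mathbf u_j .\tag{1}
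$$

For $p=\infty$, $\Delta$ is uniform on $[-\pi/4,\pi/4]$.

Let $\langle\cdot\rangle_0$ denote the average over a uniform $\theta$ and over $\Delta$. Then

$$
\langle d_ad_b\rangle_0=\Gamma\delta_{ab},\qquad \Gamma=2\langle\sin^2(\Delta/2)\rangle_0<\tfrac12,\qquad \mathbf u\cdot\mathbf d=-\tfrac12|\mathbf d|^2 .\tag{2}
$$

The positions form a Poisson process. On large scales, the relative density fluctuation $\phi$ has the correlation function

$$
C(\mathbf r,t)=\frac{e^{-r^2/4D|t|}}{4\pi\rho D|t|},\qquad D=\frac{l_0^2}{4}.\tag{3}
$$

We write the coarse-grained mean spin as $\boldsymbol\psi=m(\cos\Theta,\sin\Theta)$ and set

$$
K=\frac{2(1+\epsilon)}{\pi\rho}.
$$

The mean-field critical point is $\epsilon=0$. We work at $\rho\gg1$, $|\epsilon|\ll1$ and $m\ll1$.

## III. Analytical results

### A. Local field fluctuations and broken detailed balance

Choose a wave number $\Lambda$ with $\max(m,|\epsilon|^{1/2},\rho^{-1/4})\ll\Lambda\ll1$. Modes with $k<\Lambda$ make up $\boldsymbol\psi$. The other modes relax quickly, and we average over them at fixed $\boldsymbol\psi$.

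The local field is a sum of $O(\rho)$ terms of size $O(1/\rho)$, so its $j$th cumulant is of order $\rho^{1-j}$. To leading order it is Gaussian. Given the spin $\mathbf u$ on which it acts,

$$
E[\mathbf h\mid\mathbf u]=\bar{\mathbf h}+\alpha\mathbf u,\qquad {\rm Cov}(h_a,h_b)=\sigma^2\delta_{ab}.\tag{4}
$$

Averaging over the unit disk gives $\bar{\mathbf h}\simeq2(1+\epsilon+\phi)\boldsymbol\psi+\frac14\nabla^2\boldsymbol\psi$. The coefficient $\alpha$ measures the imprint that a spin has left on its neighbors.

We compute $\alpha$ and $\sigma^2$ from the linearized dynamics. For small $x$, $w(x)\simeq1+x\,1_{x<0}$. Since $\mathbf d$ and $-\mathbf d$ have equal weight in $\langle\cdot\rangle_0$,

$$
\langle\mathbf d\,(\mathbf h\cdot\mathbf d)\,1_{\mathbf h\cdot\mathbf d<0}\rangle_0=\Gamma\mathbf h/2 .
$$

The spin update is therefore $\mathbf u\to(1-\Gamma)\mathbf u+\Gamma\mathbf h/2$ plus noise. The noise is independent between particles. Its variance per component is $[1-(1-\Gamma)^2]/2=\Gamma(2-\Gamma)/2$.

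With $J_0$ and $J_1$ the Bessel functions, define

$$
c_k=\frac{2J_1(k)}{k},\qquad e_k=J_0(kl_0)^2,\qquad a_k=1-\Gamma(1-c_k).
$$

Let $S_k=\frac12+G_k$ be the structure factor of one spin component just before the spin update. Here $G_k$ is the contribution of distinct particles. At $\epsilon=0$, the spin update maps $S_k$ to $a_k^2S_k+\Gamma(2-\Gamma)/2$. The independent jumps then multiply the pair contribution by $e_k$. Stationarity requires $G_k=e_k[a_k^2S_k-(1-\Gamma)^2/2]$, so

$$
G_k=\frac{e_k\,\Gamma c_k\,(a_k+1-\Gamma)}{2(1-e_ka_k^2)}.\tag{5}
$$

Write $\int_k=\int d^2k/(2\pi)^2$. From Eq. (1), and from $E[h_au_a]=\alpha/2$ for each component,

$$
\sigma^2=\frac4\rho\int_kc_k^2\left(\tfrac12+G_k\right),\qquad \alpha=\frac4\rho\int_kc_kG_k .\tag{6}
$$

Both are of order $\rho^{-1}\ln(1/\Lambda)$, but their difference is finite as $\Lambda\to0$. Substituting Eq. (5) and using $\Gamma(1-c_k)=1-a_k$ gives

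$$
\sigma^2-\alpha=\frac B\rho,\qquad
B=2\int_kc_k^2\,\frac{1-e_k+e_k(1-a_k)\Gamma}{1-e_k+e_k(1-a_k)(1+a_k)} .\tag{7}
$$

Since $0<a_k\le1$, the fraction lies between $\Gamma/2$ and $1$. Parseval's identity gives $\int_kc_k^2=1/\pi$. Hence

$$
\Gamma/\pi\le B\le2/\pi ,
$$

and $B$ is strictly positive for every jump length.

In equilibrium, the weight $e^{\mathbf h\cdot\mathbf u}$ shifts a Gaussian field by exactly $\sigma^2\mathbf u$, so that $\alpha=\sigma^2$. Thus $B$ measures the violation of detailed balance. As a check, Eq. (7) vanishes for immobile particles ($e_k=1$) in the limit of sequential updating ($\Gamma\to0$).

### B. Amplitude equation

Consider a move $\mathbf d$, and put $\bar x=\bar{\mathbf h}\cdot\mathbf d$ and $v=\sigma^2|\mathbf d|^2$. By Eqs. (2) and (4), $\mathbf h\cdot\mathbf d$ has variance $v$ and mean

$$
\bar x-\frac{\alpha|\mathbf d|^2}{2}=\bar x-\frac v2+\frac{B|\mathbf d|^2}{2\rho}.
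$$

If $B$ were zero, the mean acceptance probability would be

$$
W_0(\bar x)=\Phi\!\left(\frac{\bar x-v/2}{\sqrt v}\right)+e^{\bar x}\,\Phi\!\left(-\frac{\bar x+v/2}{\sqrt v}\right),
$$

where $\Phi$ is the normal distribution function. This expression satisfies $W_0(\bar x)=e^{\bar x}W_0(-\bar x)$, which is the identity of Ref. [11]. Its derivative equals its second term. The actual acceptance probability is therefore

$$
W_0\!\left(\bar x+\frac{B|\mathbf d|^2}{2\rho}\right)\simeq W_0(\bar x)+\frac{B|\mathbf d|^2}{2\rho}\,\Phi\!\left(-\frac{\bar x}{\sqrt v}\right).\tag{8}
$$

Let $f(\theta)$ be the local distribution of spins. The first term of Eq. (8) obeys detailed balance with respect to $f_h\propto e^{\bar{\mathbf h}\cdot\mathbf u}$, and it equals $1+O(m+\sigma)$. It relaxes each harmonic of $f-f_h$ at a rate of order one. In particular, it changes $\boldsymbol\psi$ by $-\Gamma[\boldsymbol\psi-\mathbf M(\bar{\mathbf h})]$, where $\mathbf M$ is the mean spin under $f_h$:

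$$
\mathbf M=\nabla_{\mathbf h}\left[\frac{h^2}4-\frac{h^4}{64}+\frac{2(h/2)^p}{p!}\cos(p\arg\mathbf h)+\dots\right].
$$

We keep the leading isotropic terms and the leading anisotropic one.

In the second term of Eq. (8) we may take $f$ uniform. Multiplying by $\mathbf d$ and symmetrizing in $\pm\mathbf d$ gives the change

$$
\delta\boldsymbol\psi=-\frac B{4\rho}\left\langle|\mathbf d|^2\,\mathbf d\;{\rm erf}\!\left(\frac{\sqrt2\,\boldsymbol\psi\cdot\mathbf d}{\sigma|\mathbf d|}\right)\right\rangle_0 .\tag{9}
$$

For $m\gg\sigma$ the error function becomes a sign. The drift (9) then does not decrease with $m$, so it competes with the Landau terms when $m^3\sim1/\rho$.

Finally, the jumps add $D\nabla^2\boldsymbol\psi$. Collecting terms gives

$$
\partial_t\boldsymbol\psi=\nu\nabla^2\boldsymbol\psi-\Gamma\frac{\partial V}{\partial\boldsymbol\psi}+\Gamma\phi\boldsymbol\psi+\boldsymbol\zeta,\qquad \nu=D+\frac\Gamma8,\tag{10}
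$$

$$
V=-\frac\epsilon2m^2+\frac{m^4}8+\frac{b(\Theta)}\rho\,m-\frac{m^p}{p!}\cos p\Theta .\tag{11}
$$

The noise $\boldsymbol\zeta$ is white, with strength $2T=\Gamma(2-\Gamma)/2\rho$ per component. The cusps of the new term are rounded over a width of order $\sigma$. Its coefficient is

$$
b(\Theta)=\frac{B}{4\Gamma m}\langle|\mathbf d|^2|\boldsymbol\psi\cdot\mathbf d|\rangle_0
=B\,\frac{\langle|\sin(\Delta/2)|^3\,|\sin(\Theta-\theta-\Delta/2)|\rangle_0}{\langle\sin^2(\Delta/2)\rangle_0}.\tag{12}
$$

The neglected terms are as follows.

- Corrections to the mobility, including feedback from higher harmonics of $f-f_h$, have relative size $O(m+\sigma)$.
- The $m$ dependence of Eq. (4) adds a drift $O(m\ln\rho/\rho)$.
- The cutoff and the gradient expansion give relative errors $O(\Lambda^2)$.
- The third cumulant of $\mathbf h$ and the $\mathbf u$ dependence of its variance are $O(\rho^{-2}\Lambda^{-2})$, where $\Lambda^{-2}$ is the longest fast relaxation time. In the net flux, the former multiplies the third derivative of $w(x)-w(-x)$ and the latter multiplies $w''$. Both derivatives contain a delta function, whose Gaussian average is $O(1/\sigma)$. Relative to Eq. (9), these terms are $O(\rho^{-1/2}\Lambda^{-2})$.

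All of these corrections vanish, relative to the terms kept, as $\rho\to\infty$.

The average over $\theta$ in Eq. (12) is elementary. For even $p$ and $0\le z\le2\pi/p$,

$$
\frac1p\sum_{j=0}^{p-1}\left|\sin\left(z-\frac{2\pi j}p\right)\right|=\frac{2\cos(z-\pi/p)}{p\sin(\pi/p)}.
$$

Split $\langle|\sin(\Delta/2)|^3\rangle_0/\langle\sin^2(\Delta/2)\rangle_0$ into the contributions $A_o$ and $A_e$ of odd and even $n$. For even $p$ and $0\le\Theta\le\pi/p$,

$$
b(\Theta)=\frac{2B}{p\sin(\pi/p)}\left[A_o\cos\Theta+A_e\cos\left(\frac\pi p-\Theta\right)\right].\tag{13}
$$

For $p=6,8,10,12,14$, this reduces to $b=(2B/p)\cos\Theta$. For odd $p$, $b$ has period $\pi/p$ and minimum $(B/p)\cot(\pi/2p)(A_o+A_e)$. For $p=\infty$, it is the constant $b_\infty\approx0.18B$.

The limit $l_0=\infty$ gives a check that does not use the Gaussian approximation. The neighbors are then a Poisson number of independent samples from $f$. Take even $p\le14$ and a stationary state that is symmetric about a direction midway between two clock states. Label the states by their angles $\pm\theta_j=\pm(2j-1)\pi/p$ from this axis.

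By symmetry, every net flux vanishes. For $m\gtrsim\rho^{-1/3}$, the move $j\to j+1$ has $\mathbf h\cdot\mathbf d<0$ except with probability $e^{-{\rm const}\,\rho m^2}$. Hence

$$
\frac{f_{j+1}}{f_j}\simeq E\,e^{\mathbf h\cdot\mathbf d}=\exp\left[\pi\rho\left(E\,e^{K\mathbf u\cdot\mathbf d}-1\right)\right]\simeq\exp\left[\bar{\mathbf h}\cdot\mathbf d+\frac{4\sin^2(\pi/p)}{\pi\rho}\right].
$$

The last term changes $m$ by

$$
\frac{4\sin^2(\pi/p)}{\pi\rho}\,\frac2p\sum_{j=1}^{p/2}j\cos\theta_j=-\frac{4\cos(\pi/p)}{\pi p\rho}.
$$

This equals $-b(\pi/p)/\rho$ with $B=2/\pi$, the value that Eq. (7) gives for $e_k=0$.

### C. Ordering transition and the bisector phase

Measure $m$, $\epsilon$, length and time in units of $\rho^{-1/3}$, $\rho^{-2/3}$, $\rho^{1/3}$ and $\rho^{2/3}$. The gradient term and the first three terms of $V$ are then of order one. The last term of $V$ is $O(\rho^{-(p-4)/3})$, and both noise terms have variance $O(\rho^{-1/3})$. Equation (10) thus becomes a gradient flow with weak noise.

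Because $b>0$, the state $\boldsymbol\psi=0$ is locally stable throughout this scaling regime. Ordered minima lie in the directions where $b$ takes its minimum $b_0$. With weak noise, the stationary phase is the one that advances at a flat front [14]. In a gradient flow, this is the phase with the lower $V$.

The conditions $V=\partial_mV=0$ give

$$
m_c=\left(\frac{4b_0}\rho\right)^{1/3},\qquad
K_c=\frac2{\pi\rho}\left[1+\frac34\left(\frac{4b_0}\rho\right)^{2/3}\right].\tag{14}
$$

At this point $V=m(m-m_c)^2(m+2m_c)/8$ along the optimal direction, so a barrier separates the two phases. The magnetization jumps from $0$ to $m_c$.

With $\Lambda=\rho^{-1/8}$, the largest error comes from the rounding of the cusps. It changes $m_c$ and $\epsilon_c=3m_c^2/4$ by a relative amount $\sigma/m_c=O(\rho^{-1/6}\sqrt{\ln\rho})$.

We now find the direction of the order for even $p$. The function (13) is concave, so its minimum is at an end of the interval. The difference between the ends is

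$$
\delta b=b(0)-b(\pi/p)=\frac{2B}p\tan\frac\pi{2p}\,(A_o-A_e).
$$

The difference $A_o-A_e$ is an alternating sum of increasing terms, so it is positive exactly when $n_p$ is odd. This holds for $p=6,8,10,12,14,24,26,\dots$

For these $p$, the magnetization points *midway between* two clock directions. We call this the bisector phase. For even $p$, reflections in a bisector and in a clock direction are not conjugate. The phase therefore differs in symmetry from the usual ordered phase. It has $\langle\cos p\Theta\rangle<0$.

At larger $\epsilon$ we have $m^2\simeq2\epsilon$, and the last term of Eq. (11) restores the clock directions. The two orientations have equal $V$ when $m\,\delta b/\rho=2m^p/p!$, that is, at

$$
m_r=\left(\frac{p!\,\delta b}{2\rho}\right)^{1/(p-1)},\qquad
K_r=\frac2{\pi\rho}\left(1+\frac{m_r^2}2\right).\tag{15}
$$

No intermediate angle is lower. To see this, write the bracket of Eq. (13) as

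$$
(A_o-A_e)\cos\Theta+A_e[\cos\Theta+\cos(\pi/p-\Theta)].
$$

The second part is smallest at both ends. At $m=m_r$, the first part and the $m^p$ term together exceed their value at $\Theta=0$ by a positive multiple of

$$
\sin^2(p\Theta/2)-\frac{\sin^2(\Theta/2)}{\sin^2(\pi/2p)}.
$$

This is positive for $0<\Theta<\pi/p$, because $\sin(p\Theta/2)/\sin(\Theta/2)$ decreases there. The reorientation is therefore also a jump.

Since $p>4$, we have $m_c\ll m_r\ll1$. For the case $p=8$ studied in Ref. [6], the sequence at high density is: disordered phase, bisector phase, usual ordered phase.

### D. Effect of density fluctuations on the jump

Quenched disorder rounds first-order transitions in two dimensions [15,16], and Ref. [2] argued that particle diffusion does the same. We must therefore follow the weak term $\Gamma\phi\boldsymbol\psi$ to scales far beyond the front width $\xi\sim\rho^{1/3}$.

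Projecting Eq. (10) on the translation mode of the front gives the normal velocity

$$
v_\perp=-\nu\mathcal K+\chi(\epsilon-\epsilon_c+\phi),\tag{16}
$$

where $\mathcal K$ is the curvature. The flat profile obeys $\nu m'^2/2=\Gamma V$, so

$$
\chi=\frac{\Gamma m_c^2}{2\int m'^2}=\frac{\sqrt{\Gamma\nu}}{I\,m_c},\qquad
I=\int_0^1(1-z)\sqrt{z(z+2)}\,dz=\sqrt3-\ln(2+\sqrt3).
$$

The white noise $\boldsymbol\zeta$ is less important than $\phi$ at large scales, and we omit it here.

Consider a large droplet with mean radius $R$ and outward displacement $z(s,t)$, where $s$ is the arc length. By Eq. (16), its area changes at the rate $-2\pi\nu+\chi\oint(\epsilon-\epsilon_c+\phi)\,ds$. To second order in the fluctuations,

$$
\dot R=-\frac\nu R+\chi(\epsilon-\epsilon_c)\left[1+\tfrac12\langle(\partial_sz)^2\rangle\right]+\frac\chi R\langle z\phi\rangle+\chi\langle z\,\partial_\perp\phi\rangle .\tag{17}
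$$

To first order, $\partial_tz=\nu\partial_s^2z+\chi\phi$. We average over time lags $\tau$ in a shell $d\ln\tau=2\,d\ell$. The heat kernel of this equation, multiplied by $C$ and integrated over $s$, equals $[4\pi\rho\tau\sqrt{D(D+\nu)}]^{-1}$. Therefore

$$
\chi\langle z\phi\rangle=\nu\langle(\partial_sz)^2\rangle=\nu g\,d\ell,\qquad
g=\frac{\chi^2}{2\pi\rho\nu\sqrt{D(D+\nu)}} .
$$

The first equality follows from the stationarity of $\langle z^2\rangle$. The bare coupling is $g_0\propto\rho^{-1/3}$.

For the last term of Eq. (17), note that two front points separated by $(s,\tau)$ have the normal offset $\dot R\tau+s^2/2R$. Differentiating $C$ multiplies it by minus this offset divided by $2D\tau$. Under the same weight, the mean of $s^2$ is $2D\nu\tau/(D+\nu)$. Hence

$$
\chi\langle z\,\partial_\perp\phi\rangle=-\nu g\,d\ell\left[\frac{\dot R}{2D}+\frac{\nu}{2R(D+\nu)}\right].
$$

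Solving Eq. (17) for $\dot R$ and comparing with Eq. (16) gives, with $q=\nu/D$,

$$
\frac{d\ln\chi}{d\ell}=g\,\frac{1-q}2,\qquad
\frac{d\ln\nu}{d\ell}=-g\,\frac{2+2q+q^2}{2(1+q)} .
$$

Long-wavelength $\phi$ acts as a shift of $\epsilon$, so it couples through the same $\chi$. Its statistics are autonomous and are not renormalized. It follows that

$$
\frac{d\ln(\nu/\chi)}{d\ell}=-g\,\frac{3+2q}{2(1+q)},\qquad
\frac{dg}{d\ell}=g^2\,\frac{8+14q+4q^2-q^3}{4(1+q)^2}.\tag{18}
$$

The effective tension $\nu/\chi$ always decreases. For $l_0=1/2$ we start at $q=1+2\Gamma<2$, and $q$ decreases along the flow. In this range, $g^2\le dg/d\ell\le2g^2$. The coupling is thus marginally relevant, and it reaches order one at the length

$$
R_\times\sim\xi\,e^{C_0/g_0},\qquad \tfrac12\le C_0\le1 .\tag{19}
$$

This is a dynamical counterpart of the breakup length of the random-field Ising model [17]. It supplies a mechanism for the suppression of coexistence reported in Ref. [2].

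A bias $|\epsilon-\epsilon_c|\gg\nu/\chi R_\times$ dominates the curvature before this length is reached, and it selects the phase as in Sec. III C. Rounding is therefore confined to a window around the point of zero front velocity, of width

$$
\delta\epsilon\sim\rho^{-2/3}\exp(-{\rm const}\times\rho^{1/3}).\tag{20}
$$

This is smaller than every power of $1/\rho$. We do not determine what happens inside the window. The same caveat applies to the reorientation at $K_r$.

### E. Lower BKT transition and the end of the QLRO phase

We first show that a diffusing density cannot change the lower BKT exponent. This argument does not require large $\rho$.

In a QLRO phase, the slow fields are $\Theta$ and $\phi$, both with dynamic exponent 2. The field $\Theta$ is dimensionless, $\phi$ scales as $L^{-1}$, and the particle current $\mathbf j$ scales as $L^{-2}$. The equation for $\Theta$ must be invariant under $\Theta\to\Theta+2\pi/p$ and $\Theta\to-\Theta$. The candidate perturbations are the following.

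- The terms $(\nabla\Theta)^2$, $\phi$ and $\cos p\Theta$ are forbidden by the reflection.
- The terms $\phi\nabla^2\Theta$, $\nabla\phi\cdot\nabla\Theta$, $\mathbf j\cdot\nabla\Theta$, and $\phi$ times the noise have RG eigenvalue $-1$.
- The harmonic $\sin jp\Theta$ has eigenvalue $2-j^2p^2\eta/2$. Extra factors of $\phi$ or gradients lower it by at least one. A periodic modulation of the noise has eigenvalue $-p^2\eta/2$.
- Vortices have eigenvalue $2-1/2\eta$, which is negative at $\eta=4/p^2$ for $p>4$.

Near $\eta=4/p^2$, only diffusion, white noise and $\sin p\Theta$ remain. That equation obeys detailed balance, so the equilibrium flow [4] applies. With $X=2-p^2\eta/2$, and with $y$ the suitably normalized amplitude of $\sin p\Theta$,

$$
\frac{dy}{d\ell}=Xy,\qquad \frac{dX}{d\ell}=y^2,\qquad \tilde\beta_{\rm eff}=\frac{2-X}{p^2}.\tag{21}
$$

At the transition $X\to0$, so $\tilde\beta=2/p^2$.

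A smaller asymptotic value requires $y=0$, which is a line in the $(\rho,K)$ plane. On such a line the next harmonic takes over, and QLRO extends down to $\tilde\beta=2/(2p)^2$. A continuously varying $p_{\rm eff}$ along the lower boundary is thus excluded.

We now locate this boundary. For small $m$, Eq. (10) gives the spin-wave exponent

$$
\eta=\frac T{2\pi\nu m^2}=\frac{\Gamma(2-\Gamma)}{8\pi\nu\rho m^2}.\tag{22}
$$

The ordered branch has $m\ge m_c$, so $\eta\le\eta_c\propto\rho^{-1/3}$. For fixed finite $p$ and large $\rho$, this is far below $1/p^2$. The anisotropy in Eq. (11) then pins $\Theta$, and there is no QLRO phase outside the window (20). For $p=\infty$ the QLRO phase survives, but it begins with $\tilde\beta=\eta_c/2\ll1/8$.

For large $p$, the lower BKT line itself lies within the range of the expansion. Setting $\eta=4/p^2$ and $\partial_mV=0$, we obtain for $\rho\gg p^2$

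$$
m_2^2=\frac{\Gamma(2-\Gamma)p^2}{32\pi\nu\rho},\qquad
K_2=\frac2{\pi\rho}\left[1+\frac{m_2^2}2+\frac{b_\infty}{\rho m_2}\right].\tag{23}
$$

The QLRO phase occupies $K_c<K<K_2$. It closes when $m_2=m_c$, at

$$
\rho_*\simeq\frac1{16b_\infty^2}\left[\frac{\Gamma(2-\Gamma)}{32\pi\nu}\right]^3p^6 .\tag{24}
$$

Along this line we can also compute the bare field $y_0$ for even $p$. The Fourier series of $|\sin|$ in Eq. (12) gives the coefficient of $\cos p\Theta$ in $b$:

$$
b_p=\frac{4B(A_o-A_e)}{\pi(p^2-1)},\qquad |b_p|\propto p^{-3}.
$$

The $m^p/p!$ term is negligible in comparison, so the anisotropy here is of nonequilibrium origin. The phase equation contains the term $(\Gamma pb_p/\rho m)\sin p\Theta$. Hence

$$
|y_0|\propto\frac{p^2\Gamma|b_p|}{\nu\rho m_2}\propto p^{-2}\rho^{-1/2}.\tag{25}
$$

This field is weak, which justifies using the unrenormalized $\eta$ in Eq. (23).

A weak field also biases finite-size estimates. On the ordered side, Eq. (21) gives $y\simeq y_0L^X$, with $X$ nearly constant as long as $|y|\ll X$. The effective exponent drifts by only $-y^2/p^2$ per unit of $\ln L$.

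Suppose that an analysis accepts the exponent as converged whenever this drift is smaller in size than $\delta/p^2$, with $y_0^2<\delta\ll X^2$. It will place the transition where $|y_0|L^X=\sqrt\delta$, and it will report

$$
\tilde\beta_{\rm app}=\frac2{p^2}-\frac{\ln(\sqrt\delta/|y_0|)}{p^2\ln L}.\tag{26}
$$

The deviation is negative and decays only as $1/\ln L$. By Eq. (25), its size grows with the density as $\ln\rho/(2p^2\ln L)$. Reference [6] observed this sign and this direction of change. No such bias arises when $y_0$ is of order one, as it is in the equilibrium lattice model.

## IV. Summary and discussion

We have obtained the phase diagram of the Brownian clock model near the onset of order at high density. A single integral, Eq. (7), measures the violation of detailed balance. It fixes the ordering transition (14), the extent (15) of the bisector phase, and the boundary (23) and end point (24) of the QLRO phase. The three-phase structure of Ref. [6] thus holds only up to a finite density. Where the lower BKT transition exists, its exponent is generically the equilibrium one.

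The conical term in Eq. (11) requires both broken detailed balance and the kink of the Metropolis rule. With a smooth acceptance rule, the step in Eq. (8) becomes a smooth function of $\bar x$ and only corrects the analytic Landau coefficients. The high-density phase diagram therefore depends on the update rule, which cannot happen in equilibrium.

The expansion is not quantitative at the densities simulated in Ref. [6]. For $p=8$ and $l_0=1/2$, the fraction in Eq. (7) is about $0.75$ at $k=0$ and tends to $1$ at large $k$, which suggests $B\approx0.5$. Then $m_c\approx0.8\rho^{-1/3}$, $\eta_c\approx0.3\rho^{-1/3}$ and $g_0\approx3\rho^{-1/3}$. The new regime requires densities well above $10^2$, so it does not conflict with the three phases seen there. We derived Eq. (25) only for large even $p$ and have not reanalyzed the data for $p=8$. That Eq. (26) accounts for those particular data remains to be tested.

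Two measurements would test the theory. First, $(2/p^2-\tilde\beta_{\rm app})\ln L$ should be nearly independent of $L$ at a fixed tolerance. Second, $\langle\cos8\Theta\rangle$ should be negative just above the onset of order at high density.

Three questions remain open. We have not determined the critical behavior inside the window (20), or which of the two orientations is selected at onset for odd $p$. We also do not know whether the reorientation line reaches the QLRO boundary. If it does, $y$ vanishes there, and the model realizes $p_{\rm eff}=2p$ along that line.
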